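\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{times}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\set{\setcounter{equation}{\value{theorem}}\addtocounter{theorem}{1}}
\numberwithin{equation}{subsection}
\def\sset{\setcounter{subsubsection}{\value{theorem}}\addtocounter{theorem}{1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\D{{\mathbb D}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Aut{\mathrm{Aut}}
\def\End{\mathrm{End}}
\def\cEnd{\mathscr{E}\!nd}
\def\length{\mathrm{length}}
\def\bMod{\text{-}\mathbf{b.Mod}}
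\def\eps{\varepsilon}
\def\ssw{\mathsf{sw}}
\def\isom{\stackrel{\sim}{\to}}

\begin{document}
\title[Break decompositions via Mayer-Vietoris]
{Break decompositions on a $p$-adic punctured disc, via Mayer-Vietoris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}
This note returns to two articles of L.Ramero on \'etale local
systems over a $p$-adic punctured disc. In \cite{Ram1}, a local
system with bounded ramification is split according to its breaks,
over an open subset that comes arbitrarily close to the puncture
$z$, but need not contain a punctured disc. The main theorem of the
second article, \cite[Th.3.2.17]{Ram2}, provides a splitting over a
full punctured disc. It says that each object of the category
$$
\Lambda[\pi(z)]\bMod
$$
of germs of local systems with bounded ramification is, in a unique
way, a direct sum over $q\in\Q_{\geq 0}$ of objects whose only
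$\natural$-break is $q$. This is the step needed to obtain a
Hasse-Arf filtration, as defined by Y.Andr\'e in \cite{And}.
Our purpose is to give a short proof of that theorem.

The argument of \cite{Ram2} is modelled on G.Laumon's work
\cite{Lau}. It constructs vanishing cycles and local Fourier
transforms, and proves a principle of stationary phase and inversion
formulas for these transforms; along the way, local systems are
globalized by means of Garuti's theorem \cite{Gar}. I know of no
other approach in the literature. None of these tools appears below,
and no result of \cite{Ram2} is used.

Our plan is the following. At each radius $r$ there is a point
$\eta(r)$ of rank two, where R.Huber's ramification theory splits
the stalk of a local system $F$. The projectors are Galois invariant
elements in the stalk of $E:=\cEnd(F)$, and the problem is to
continue them to sections of $E$ on a punctured disc. By compactness,
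invariants at $\eta(r)$ give sections on a nearby circle. Now cut
the punctured disc into a chain of annuli, along circles where $E$
has as many sections as possible. The Mayer-Vietoris sequence bounds,
in terms of $H^1$, the number of annuli across which these sections
fail to extend. Since $E$ has bounded ramification, this number is
finite, so close to the puncture every section extends.

The method gives slightly more than the original statement. It
separates the breaks $(q,c)\in\Q\times|K^\times|$ themselves, and not
only their first components $q$. It does not require the coefficient
ring to contain roots of unity of $p$-power order. Lastly, it does not
start from the decomposition of \cite[Th.4.2.40]{Ram1}, which is
therefore proved again.

Chapter \ref{chap_ram} recalls the definitions, and the two theorems
that we import : the convexity of the conductor, from \cite{Ram1},
and the Grothendieck-Ogg-Shafarevich formula, from \cite{Hu3}. Both
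are numerical statements about the {\em total\/} conductor, and both
are also inputs of \cite{Ram2}. Nothing in that chapter is new; in
particular, the relation between bounded ramification and finiteness
of $H^1$ is due to Ramero. The proof occupies chapter \ref{chap_proof} :
section \ref{sec_cont} continues the sections, and section
\ref{sec_main} deduces the decomposition (theorem \ref{th_main}).

The counterpart of this theorem for $p$-adic differential equations
is the decomposition of Christol and Mebkhout \cite{CM}; see also
\cite{Ked} and \cite{PP}. Splitting an object by extending a
projector, seen as a section of the endomorphism object, is a
familiar device in that subject. Also, lemma \ref{lem_spread} is a
weak form of the known description of a finite covering near the end
of an annulus, which is usually derived from semistable reduction
(see \cite[\S2.7]{Wew}); we prove directly the little that we need.

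\section{Ramification on annuli}\label{chap_ram}

\subsection{Local systems}\label{sec_loc-sys}
Let $(K,|\cdot|)$ be a complete and algebraically closed
non-archimedean field, of characteristic zero and residue
characteristic $p>0$. Let $\Lambda$ be a noetherian commutative ring
in which $p$ is invertible, and which is {\em ind-finite}, {\em i.e.}
the filtered union of its finite subrings. Then $\Lambda$ is artinian,
and its residue fields are algebraic over finite fields.

All spaces are adic spaces over $K$, and all radii belong to
$|K^\times|$. We fix $z\in\P^1(K)$ and a coordinate $T$ on $\P^1_K$
vanishing at $z$, and consider the connected open subspaces
$$
\D(\eps)^*:=\{0<|T|\leq\eps\}
\qquad
A(a,b):=\{a\leq|T|\leq b\}
\qquad
C(r):=A(r,r).
$$
The annuli $A(a,b)$ and the circles $C(r)$ are affinoid.

\sset\subsubsection{}\label{subsec_rigid}
By a {\em local system\/} on $X$ we mean a locally constant
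$\Lambda$-module $F$ of finite type on the \'etale site of $X$; the
stalks need not be free. We set $h^i(X,F):=\length_\Lambda H^i(X,F)$.
Suppose that $X$ is connected, and let $l(F)$ be the length of the
stalks. The zero locus of a section of $F$ is open and closed. Hence
{\em restriction of sections from $X$ to a non-empty open subset, or
to a stalk, is injective}. In particular, $h^0(X,F)\leq l(F)$.

\sset\subsubsection{}\label{subsec_finite}
A local system $F$ on an annulus $A:=A(a,b)$ has finite monodromy
(cp. \cite[Lemma 4.1.2]{Ram1}). Let us recall why. If $M$ is a stalk,
finitely many elements of $\Aut_\Lambda(M)$ generate a finite group,
since they and their inverses are induced, on a set of generators of
$M$, by matrices with entries in a single finite subring of $\Lambda$.
Choose an \'etale surjection $W\to A$ with $W$ affinoid, that
trivializes $F$. The descent datum is a locally constant map
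$W\times_AW\to\Aut_\Lambda(M)$, whose image is finite by
quasi-compactness. So $F$ comes from a torsor under a finite group,
and such a torsor is a finite \'etale covering (\cite[\S2.2.3]{Hu2}).

We thus obtain a finite Galois \'etale covering $f:Y\to A$, whose
group $G$ acts on $M$, such that for every open subset $U\subset A$ :
\set\begin{equation}\label{eq_sections}
H^0(U,F)=\{\text{locally constant $G$-equivariant maps }f^{-1}U\to M\}.
\end{equation}

\sset\subsubsection{}\label{subsec_eta}
For a radius $r$, the point $\eta(r)$ of \cite[\S2.2.10]{Ram1} is
the unique point at which
\set\begin{equation}\label{eq_eta}
t<|T|<r
\qquad\text{for every radius $t<r$.}
\end{equation}
(These inequalities force non-zero monomials in $T$ of distinct
degrees to have distinct values, and they determine which is larger;
so they determine the valuation.) Its value group is
$|K^\times|\times\Z$, with $|T|=(r,1)$.

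Let $\pi_1(r)$ be the absolute Galois group of the henselization of
the completed residue field of $\eta(r)$. It acts on the geometric
stalk $F_{\eta(r)}$. Explicitly, in the situation of
\eqref{subsec_finite}, say that $a<r\leq b$, choose $y\in Y$ above
$\eta(r)$, and let $H\subset G$ be the stabilizer of $y$. Then $H$ is
a quotient of $\pi_1(r)$, and $F_{\eta(r)}$ is the module $M$ with
its $H$-action (see \cite[\S0.5]{Ram1}).

\subsection{Breaks and conductors}\label{sec_cond}
We recall the definitions of \cite[\S2, \S8]{Hu3} and
\cite[\S4.1]{Ram1}, keeping the notation of \eqref{subsec_eta}.

\sset\subsubsection{}\label{subsec_breaks}
The group $H$ has a ramification filtration in upper numbering,
indexed by the ordered group $|K^\times|\times\Q$, whose elements we
write $\gamma=(\gamma^\flat,\gamma^\natural)$. Let $\gamma_0:=(1,0)$
be the neutral element, and $\gamma_1>\cdots>\gamma_n$ the jumps
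smaller than $\gamma_0$; then
$1=\gamma_0^\flat\geq\gamma_1^\flat\geq\cdots\geq\gamma^\flat_n$.
The corresponding ramification groups
$$
P_1\supset\cdots\supset P_n\supset P_{n+1}:=\{1\}
$$
are normal $p$-subgroups of $H$. Averaging over $P_i$ is a central
idempotent $e_i$ of $\Lambda[H]$. With $e_0:=0$, we get a
decomposition of $\Lambda[\pi_1(r)]$-modules
\set\begin{equation}\label{eq_pointwise}
F_{\eta(r)}=\bigoplus_{i=0}^nF_{\eta(r)}(\gamma_i)
\qquad\text{where}\quad
F_{\eta(r)}(\gamma_i):=(e_{i+1}-e_i)M.
\end{equation}
For all other $\gamma$ we let $F_{\eta(r)}(\gamma):=0$. The upper
numbering is compatible with quotients, so $F_{\eta(r)}(\gamma)$ does
not depend on $Y$, and it is an exact functor of $F$. The
{\em breaks\/} of $F_{\eta(r)}$ are the $\gamma$ for which this
summand is non-zero. The two conductors of $F$ at $\eta(r)$ are :
\set\begin{equation}\label{eq_conductors}
\begin{aligned}
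\delta_F(-\log r)&:=
\sum_\gamma(-\log\gamma^\flat)\cdot\length_\Lambda F_{\eta(r)}(\gamma)\\
\ssw^\natural(F,r^+)&:=
\sum_\gamma\gamma^\natural\cdot\length_\Lambda F_{\eta(r)}(\gamma).
\end{aligned}
\end{equation}
All the terms of the first sum are $\geq 0$. The same construction
applies at the point $w(r)$ where $r<|T|<t$ for every radius $t>r$;
we denote by $\ssw(F,w(r))$ the analogue of the second sum.

\begin{theorem}[Ramero, Huber]\label{th_input}
Let $F$ be a local system on $A(a_0,b_0)$.
\begin{enumerate}
\item
$\delta_F$ extends to a continuous, convex and piecewise linear
function on the interval $[-\log b_0,-\log a_0]$. For $a_0<r\leq b_0$,
its right derivative at $-\log r$ is $\ssw^\natural(F,r^+)$, and this
is an integer.
\item
For $a_0<a<b<b_0$, the lengths $h^i(A(a,b),F)$ are finite, they
vanish for $i>1$, and
$$
h^1(A(a,b),F)-h^0(A(a,b),F)=\ssw^\natural(F,a^+)+\ssw(F,w(b)).
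$$
\end{enumerate}
\end{theorem}
\begin{proof} Suppose first that $\Lambda$ is a finite field. Then
(i) is \cite[Prop.4.1.15]{Ram1}. The finiteness and vanishing in (ii)
follow from \cite[Th.6.2.2]{Hu2} and Poincar\'e duality
(\cite[Cor.7.5.6]{Hu2}). The identity is the
Grothendieck-Ogg-Shafarevich formula (\cite[Cor.8.4, Cor.10.3]{Hu3}) :
the Euler characteristic of $F$ equals $l(F)$ times that of the curve,
minus the Swan conductors at the points that one adds to compactify
the curve. The annulus $A(a,b)$ has Euler characteristic zero, and
the added points are $\eta(a)$ and $w(b)$.

For general $\Lambda$, describe $F$ by a $\Lambda[G]$-module $M$, as
in \eqref{subsec_finite}. Conductors and Euler characteristics are
additive in short exact sequences, so both assertions are stable under
extensions, and we may take $M$ simple. Then $M$ is a vector space over
a residue field $k$ of $\Lambda$, and $M=k\otimes_{k_0}M_0$ for a
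representation $M_0$ of $G$ over a finite subfield $k_0\subset k$.
This extension of scalars commutes with \eqref{eq_pointwise}, and with
the cohomology of an affinoid (\cite[Lemma 2.3.13]{Hu2}), so we are
back to the first case.
\end{proof}

\sset\subsubsection{}\label{subsec_bounded}
Let now $F$ be a local system on $\D(\eps_0)^*$. By theorem
\ref{th_input}(i), the integer $\ssw^\natural(F,r^+)$ can only increase
when $r$ decreases. Its limit for $r\to 0$ is denoted
$\ssw^\natural(F,0^+)$, and $F$ has {\em bounded ramification\/} if
this limit is finite. In that case :
\set\begin{equation}\label{eq_affine}
\delta_F(\rho)=\ssw^\natural(F,0^+)\cdot\rho+\text{constant}
\qquad\text{for all large $\rho$}
\end{equation}
and $\ssw^\natural(F,0^+)\geq 0$, because $\delta_F\geq 0$. Conversely,
the slopes of a convex function of at most linear growth are bounded
above. Therefore $F$ has bounded ramification if and only if
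$\delta_F(\rho)=O(\rho)$ for $\rho\to+\infty$.

The objects of $\Lambda[\pi(z)]\bMod$ are the local systems with
bounded ramification on some $\D(\eps)^*$, and the morphisms are the
germs of morphisms, for $\eps\to 0$. (The notation is that of
\cite{Ram2}, where local systems are identified with representations
of fundamental groups.)

\begin{lemma}\label{lem_End}
If $F$ has bounded ramification, then so do the direct summands of
$F$, and the local system $E:=\cEnd_\Lambda(F)$.
\end{lemma}
\begin{proof} For a direct summand $F'$ we have
$\delta_{F'}\leq\delta_F$. To deal with $E$, we may assume that
$F\neq 0$. Fix $r$, and in the notation of \eqref{subsec_breaks} let
$i$ be the largest index such that $\gamma_i$ is a break of
$F_{\eta(r)}$. Then $P_{i+1}$ acts trivially on $M$, hence on
$\End_\Lambda(M)$. So the breaks of $E_{\eta(r)}$ are among
$\gamma_0,\dots,\gamma_i$, and
$$
\delta_E(-\log r)\leq l(E)\cdot(-\log\gamma_i^\flat)
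\leq l(E)\cdot\delta_F(-\log r).
$$
In both cases we conclude by the growth criterion of
\eqref{subsec_bounded}.
\end{proof}

\section{From one stalk to the punctured disc}\label{chap_proof}

\subsection{Continuation of sections}\label{sec_cont}
In this section, $E$ is a local system on $\D(\eps_0)^*$. We pass
first from the point $\eta(r)$ to a circle, and then from a circle to
a punctured disc. Only the second step requires bounded ramification.

\begin{lemma}\label{lem_spread}
For every radius $r\leq\eps_0$ there is a radius $s<r$ such that
$$
\length_\Lambda(E_{\eta(r)})^{\pi_1(r)}\leq h^0(C(s),E).
$$
\end{lemma}
\begin{proof} Pick $a<r$, and attach to the restriction of $E$ to
$A(a,r)$ the data $f:Y\to A(a,r)$, $G$, $M$, $y$ and $H$ of
\eqref{subsec_finite} and \eqref{subsec_eta}. We have to embed $M^H$
into $H^0(C(s),E)$.

The fibre $f^{-1}(\eta(r))=Gy$ is finite and discrete. Choose a
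quasi-compact open subset $V\subset Y$ that meets it in the single
point $y$. After replacing $V$ by $\bigcap_{h\in H}hV$, we may assume
that $V$ is $H$-stable. Let $Z\subset Y$ be the complement of the set
of points that lie in $gV$ for exactly one class $g\in G/H$. Then $Z$
is constructible, and it does not meet the fibre.

For $a\leq t<r$, the subset $B_t:=\{t<|T|<r\}$ is constructible in
$A(a,r)$, being the complement of $A(a,t)\cup C(r)$. By
\eqref{eq_eta} we have $\bigcap_tB_t=\{\eta(r)\}$. So the constructible
subsets $Z\cap f^{-1}B_t$ form a decreasing family with empty
intersection. The affinoid $Y$ is a spectral space
(\cite[Th.3.5]{Hu1}), hence it is compact for the constructible
topology. It follows that $Z\cap f^{-1}B_t$ is empty for some $t$.

Take $t<s<r$. Then $f^{-1}C(s)$ is the disjoint union of its open
subsets $gV\cap f^{-1}C(s)$, for $g\in G/H$. To $v\in M^H$ we assign
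the map $f^{-1}C(s)\to M$ that takes the value $gv$ on
$gV\cap f^{-1}C(s)$. It is locally constant and $G$-equivariant, and it
vanishes only if $v=0$. By \eqref{eq_sections}, this is the required
embedding.
\end{proof}

\begin{proposition}\label{prop_MV}
If $E$ has bounded ramification, there is a radius $\eps\leq\eps_0$
such that
$$
h^0(\D(\eps)^*,E)=h^0(C(s),E)
\qquad\text{for every $s\leq\eps$.}
$$
\end{proposition}
\begin{proof} The integers $h^0(C(s),E)$ lie between $0$ and $l(E)$;
let $m$ be their upper limit for $s\to 0$. We may choose radii
$\eps_0>r_0>r_1>\cdots$ tending to $0$, such that
$$
h^0(C(r_i),E)=m\quad\text{for all $i$}
\qquad\text{and}\qquad
h^0(C(s),E)\leq m\quad\text{for all $s\leq r_0$.}
$$
By theorem \ref{th_input}(ii), for every $n\geq 1$ we have
$$
h^1(A(r_n,r_0),E)\leq
\beta:=l(E)+\ssw^\natural(E,0^+)+\ssw(E,w(r_0))
$$
and $\beta$ is finite and independent of $n$.

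Set $A_i:=A(r_i,r_{i-1})$. The annulus $A(r_n,r_0)$ is covered by two
open subsets : the disjoint union of the $A_i$ with $i\leq n$ odd, and
the disjoint union of those with $i\leq n$ even. Their intersection is
the disjoint union of $C(r_1),\dots,C(r_{n-1})$. The Mayer-Vietoris
exact sequence
$$
\bigoplus_{i=1}^nH^0(A_i,E)\to\bigoplus_{i=1}^{n-1}H^0(C(r_i),E)
\to H^1(A(r_n,r_0),E)
$$
gives $(n-1)m\leq\sum_{i=1}^nh^0(A_i,E)+\beta$, that is :
$$
\sum_{i=1}^n\bigl(m-h^0(A_i,E)\bigr)\leq m+\beta
\qquad\text{for every $n\geq 1$.}
$$
Each term of this sum is a non-negative integer, since $H^0(A_i,E)$
embeds into $H^0(C(r_i),E)$, by \eqref{subsec_rigid}. Hence there
exists $N$ such that $h^0(A_i,E)=m$ for all $i>N$. For such $i$, the
injective restriction map
$$
H^0(A_i,E)\to H^0(C(r_{i-1}),E)
$$
is therefore bijective. So a section on $C(r_N)$ extends to $A_{N+1}$,
then from $C(r_{N+1})$ to $A_{N+2}$, and so on. These extensions glue
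to a section on $\D(\eps)^*$, where $\eps:=r_N$. For every $s\leq\eps$
we deduce, using \eqref{subsec_rigid} once more :
$$
m\leq h^0(\D(\eps)^*,E)\leq h^0(C(s),E)\leq m
$$
which proves the proposition.
\end{proof}

\begin{corollary}\label{cor_cont}
If $E$ has bounded ramification, there is a radius $\eps\leq\eps_0$
such that the natural map
$$
H^0(\D(\eps)^*,E)\to(E_{\eta(r)})^{\pi_1(r)}
$$
is bijective for every $r\leq\eps$.
\end{corollary}
\begin{proof} Take $\eps$ as in proposition \ref{prop_MV}. The map is
injective by \eqref{subsec_rigid}. By lemma \ref{lem_spread} and
proposition \ref{prop_MV}, the length of its target does not exceed
the length of its source.
\end{proof}

\subsection{Break decomposition}\label{sec_main}
The breaks of a germ $F$ describe the breaks of the stalks
$F_{\eta(r)}$ for small $r$ (\cite[\S4.2]{Ram1}). Namely, let
$q\in\Q$ and $c\in|K^\times|$. Then $F$ is {\em pure of break\/}
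$(q,c)$ if, for all small enough $r$, the stalk $F_{\eta(r)}$ has no
break other than $c\cdot|T|^q=(cr^q,q)$. Likewise, $F$ is {\em pure of
$\natural$-break\/} $q$ if, for all small enough $r$, every break
$\gamma$ of $F_{\eta(r)}$ satisfies $\gamma^\natural=q$.

Part (ii) of the next theorem, with $z$ the point at infinity, is
\cite[Th.3.2.17]{Ram2}.

\begin{theorem}\label{th_main}
Every object $F$ of $\Lambda[\pi(z)]\bMod$ admits, in that category :
\begin{enumerate}
\item
a unique decomposition
$$
F=\bigoplus_{(q,c)\in\Q_{\geq 0}\times|K^\times|}F(q,c)
$$
in which $F(q,c)$ is pure of break $(q,c)$;
\item
a unique decomposition
$$
F=\bigoplus_{q\in\Q_{\geq 0}}F^\natural(q)
$$
in which $F^\natural(q)$ is pure of\/ $\natural$-break $q$.
\end{enumerate}
\end{theorem}
\begin{proof} By lemma \ref{lem_End}, we may apply corollary
\ref{cor_cont} to $\cEnd_\Lambda(F)$. We obtain a radius $\eps$ such
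that passing to the stalk is a ring isomorphism
\set\begin{equation}\label{eq_End}
\End_\Lambda(F_{|\D(\eps)^*})\isom
\End_{\Lambda[\pi_1(r)]}(F_{\eta(r)})
\qquad\text{for every $r\leq\eps$.}
\end{equation}
Since $l(F)$ is finite, $F_{|\D(\eps)^*}$ is a finite direct sum of
indecomposable local systems. Let $F'$ be one of them, and $e$ its
projector. Multiplying \eqref{eq_End} by $e$ on the left and on the
right, we see that $F'$ and the $\Lambda[\pi_1(r)]$-module
$F'_{\eta(r)}$ have the same ring of endomorphisms. So $F'_{\eta(r)}$
is indecomposable for every $r\leq\eps$, and by \eqref{eq_pointwise} it
has a single break $\gamma(r)$. Now \eqref{eq_conductors} reads :
$$
-\log\gamma(r)^\flat=\frac{\delta_{F'}(-\log r)}{l(F')}
\qquad\qquad
\gamma(r)^\natural=\frac{\ssw^\natural(F',r^+)}{l(F')}.
$$
By lemma \ref{lem_End}, $F'$ has bounded ramification. Set
$q:=\ssw^\natural(F',0^+)/l(F')\in\Q_{\geq 0}$. In view of
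\eqref{eq_affine}, there is a constant $c>0$ such that
$\gamma(r)=(cr^q,q)$ for all small $r$. Moreover
$c=\gamma(r)^\flat\cdot r^{-q}$ lies in the divisible group
$|K^\times|$. Thus, each indecomposable summand is pure of some break
$(q,c)$. Collecting the summands with the same $(q,c)$, respectively
with the same $q$, we get decompositions as in (i) and (ii).

To prove uniqueness, consider any decomposition as in (i) or (ii). It
has finitely many non-zero terms. Hence, for all small $r$, purity
forces the stalks of these terms to be respectively
$$
F(q,c)_{\eta(r)}=F_{\eta(r)}(cr^q,q)
\qquad\text{and}\qquad
F^\natural(q)_{\eta(r)}=
\bigoplus_{\gamma^\natural=q}F_{\eta(r)}(\gamma).
$$
So the projectors of two such decompositions have the same stalks at
$\eta(r)$ for small $r$. By \eqref{subsec_rigid}, they agree on any
punctured disc where both are defined.
\end{proof}

\begin{remark}
The last formulas, together with \eqref{subsec_rigid}, show that every
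morphism of germs respects both decompositions. The Hasse-Arf property
follows as well : $q\cdot l(F(q,c))$ equals
$\ssw^\natural(F(q,c),0^+)$, which is an integer.
\end{remark}

\end{document}
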